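\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Distributional chaos of positive area]{Distributional chaos of positive area and observable families of orbits in the Newhouse domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a surface diffeomorphism with a homoclinic tangency of a dissipative saddle is approximated, even in the $C^\infty$ topology, by diffeomorphisms having a distributionally scrambled Cantor set of positive area. This set consists of irregular points that are not uniformly hyperbolic, and it is $\alpha$-DC1-scrambled for any rate $\alpha$ given in advance. We also determine which families of orbits can be made observable near a tangency. A probability measure on an area-contracting mixing horseshoe with a tangency can be approximately realized, after a $C^\infty$-small perturbation, as the law of the orbits traced by a set of positive area if and only if it has zero entropy. In particular, every law of asymptotic statistics on the horseshoe is observable. Both constructions use one mechanism, which realizes a tree of itineraries by a single perturbation along a homoclinic band.
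\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian surface with area $\Leb$, and let $f$ be a diffeomorphism of $M$. For $x\in M$, let $V_f(x)$ be the set of accumulation points of the measures $\frac1n\sum_{j<n}\delta_{f^jx}$. The point $x$ is \emph{irregular}, or has historic behavior \cite{Ru,Ta}, if $V_f(x)$ has more than one element. Irregular points are invisible to invariant measures. In hyperbolic systems they nevertheless have full entropy \cite{PP,BS} and contain distributionally scrambled sets \cite{CT}.

Hou and Tian \cite{HT} went beyond uniform hyperbolicity. They call $x$ \emph{not uniformly hyperbolic} if the closure of its orbit is not a hyperbolic set. They ask how complex the irregular points of this kind are, listing positive Lebesgue measure and distributional chaos among the possible meanings. In every non-hyperbolic homoclinic class they find uncountable sets of such points that are scrambled in the following strong sense. Let $\mathcal A$ be the set of nondecreasing functions $\alpha:\mathbb N\to[0,\infty)$ with $\alpha(n)\to\infty$ and $\alpha(n)/n\to0$. A pair $x,x'$ is \emph{$\alpha$-DC1-scrambled} if
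\begin{align}
&\liminf_{n\to\infty}\tfrac1n\#\{0\le j<n: d(f^jx,f^jx')<t_0\}=0\quad\text{for some }t_0>0,\label{sep}\\
&\limsup_{n\to\infty}\tfrac1n\#\Big\{1\le i\le n:\sum_{j<i}d(f^jx,f^jx')<t\alpha(i)\Big\}=1\quad\text{for all }t>0.\label{prox}
\end{align}
A set is $\alpha$-DC1-scrambled if all its pairs of distinct points are. Such a set is scrambled in the sense of distributional chaos of type 1, and hence in the sense of Li and Yorke.

Chaos in this sense can be observed only if the scrambled set has positive Lebesgue measure. Specially built interval maps have such sets \cite{Sm,Mi,JL}; see \cite{OS} for distributional chaos of continuous maps. The general results are negative. For smooth multimodal maps with non-flat critical points, every measurable scrambled set is null \cite{BJ}. A distributionally scrambled set is null for every non-atomic invariant measure \cite{DL}. For $C^2$ Axiom A diffeomorphisms, measurable scrambled sets are null because the stable laminations are absolutely continuous.

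Irregularity alone is known to be observable near homoclinic tangencies. After the example of Colli and Vargas \cite{CV}, Kiriki and Soma \cite{KS} found irregular wandering domains for a dense subset of the dissipative $C^r$ Newhouse domain, $2\le r<\infty$. Berger and Biebler \cite{BB} treated the $C^\infty$ and analytic cases. All orbits in each of these domains are mutually asymptotic, so the domains contain no scrambled pair. Two questions arise. Can a set of positive area be scrambled, throughout a persistent class of smooth systems? More generally, which \emph{families} of different orbits can a set of positive area follow?

A saddle orbit is \emph{dissipative} if the product of its two multipliers has modulus less than $1$. Our first result answers the first question.

\begin{maintheorem}\label{A}
Let $1\le r\le\infty$ and $\alpha\in\mathcal A$. Suppose that $f\in\Diff^r(M)$ has a dissipative saddle orbit with a homoclinic tangency. Then every $C^r$-neighborhood of $f$ contains a $C^\infty$ diffeomorphism $g$ with a Cantor set $K$ such that:
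\begin{description}
\item[(a)] $\Leb(K)>0$;
\item[(b)] $K$ is $\alpha$-DC1-scrambled for $g$, with the same $t_0$ for all pairs;
\item[(c)] every $x\in K$ is irregular and not uniformly hyperbolic, and $V_g(x)$ is the segment joining the invariant measures of two saddle orbits.
\end{description}
\end{maintheorem}

The dissipative Newhouse domain is the interior of the closure of the set of diffeomorphisms satisfying the hypothesis. For $r\ge2$ it is non-empty and accumulates on every such $f$ \cite{Ne}. The conclusion of Theorem \ref{A} thus holds on a dense subset of this open set, which is the sense in which \cite{KS} answers Takens' last problem \cite{Ta}. We do not obtain an open set of such $g$. To our knowledge, the theorem is new already for Li--Yorke scrambled sets. The rate $\alpha$ has to be chosen before $g$ (Proposition \ref{rate}).

We turn to the second question. A \emph{horseshoe} is an infinite, totally disconnected, transitive, locally maximal hyperbolic set $\Lambda$. It is \emph{area-contracting} if $|\det Df^n|\to0$ uniformly on $\Lambda$. For $g$ near $f$, let $h_g:\Lambda\to\Lambda_g$ be the conjugacy to its continuation. Write $\Leb_K$ for the normalized area on $K$.

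Let $\nu$ be a Borel probability on $\Lambda$, not necessarily invariant. We call $\nu$ \emph{observable near $f$} if for every $\varepsilon>0$ there are diffeomorphisms $g$ arbitrarily $C^\infty$-close to $f$, each with a Borel set $K$ of positive area and a Borel map $\pi:K\to\Lambda$, such that
\begin{equation}\label{trace}
\lim_{n\to\infty}\frac1n\sum_{j<n}d\big(g^jx,\,g^jh_g\pi(x)\big)=0\quad\text{for all }x\in K
\end{equation}
and $\pi_*\Leb_K$ is within $\varepsilon$ of $\nu$ in total variation.

Put $d_n(x,x')=\max_{0\le j<n}d(f^jx,f^jx')$. A set has \emph{zero entropy} if, for each $\delta>0$, it is covered by $e^{o(n)}$ sets of $d_n$-diameter at most $\delta$. The measure $\nu$ has \emph{zero entropy} if it gives mass arbitrarily close to $1$ to compact sets of zero entropy.

\begin{maintheorem}\label{B}
Let $f\in\Diff^\infty(M)$ have a topologically mixing, area-contracting horseshoe $\Lambda$ containing a periodic orbit with a homoclinic tangency. A Borel probability $\nu$ on $\Lambda$ is observable near $f$ if and only if it has zero entropy.

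In that case $K$ can be taken compact and $\pi$ continuous. If $\nu$ also has no atoms, then $K$ can be taken to be a Cantor set and $\pi$ injective.
\end{maintheorem}

When $\nu$ is a Dirac mass, observability is a form of the strong pluripotency of Kiriki, Nakano and Soma \cite{KNS}; see also \cite{KLNSV}. There a whole set of positive area follows one orbit. The point of Theorem \ref{B} is that different points follow different orbits, with a prescribed law, and that entropy is the only obstruction. This obstruction puts no restriction on statistics.

\begin{maintheorem}\label{C}
Let $f$ and $\Lambda$ be as in Theorem \ref{B}, and let $\varepsilon>0$. Let $\mathbf P$ be any Borel probability on the space of non-empty compact connected sets of $f$-invariant measures on $\Lambda$. Then there are $g$ arbitrarily $C^\infty$-close to $f$, each with a compact set $K$ of positive area, such that $V_g(x)$ consists of measures on $\Lambda_g$ for all $x\in K$, and the law of $(h_g^{-1})_*V_g(x)$ under $\Leb_K$ is within $\varepsilon$ of $\mathbf P$ in total variation.
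\end{maintheorem}

The construction starts from a homoclinic band, an arc along which the stable and unstable manifolds coincide. Bands come from the work of Gonchenko, Turaev and Shilnikov \cite{GTS1,GTS2}, and tangencies of high order are used in a similar way in \cite{Ka,BT}. Correcting each return by a separate small perturbation goes back to \cite{CV,KS}, and removing summable gaps goes back to Bowen's fat horseshoe \cite{Bo}.

The new difficulty is that area decays exponentially, while \emph{every} pair of points has to be separated. A passage through the band exchanges the two sides of a thin rectangle. We choose the return times so that the two sides are alternately stretched back to subexponential size. At every return we cut the rectangle across its long side and send the pieces along different itineraries.

\textbf{Organization of this paper.} Section \ref{S2} describes the orbits that travel from a band to itself. Section \ref{S3} gives an abstract framework that realizes a tree of such orbits on a set of positive area. Theorem \ref{A} is proved in Section \ref{S4}, and Theorems \ref{B} and \ref{C} in Section \ref{S5}. Section \ref{S6} contains comments and questions.

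\section{Preliminaries}\label{S2}

We use the standard theory of hyperbolic sets as in \cite{KH}. The constants $C$ and $O(\cdot)$ depend only on the fixed map, horseshoe, periodic orbits and charts. The constants $C_s$ may also depend on an order of differentiation $s$.

\subsection{Homoclinic bands}
A \emph{homoclinic band} of a saddle orbit $O$ is a compact arc which is a subarc of both $W^s(p^+)$ and $W^u(p^-)$, for some $p^\pm\in O$.

\begin{Thm}[\cite{GTS1,GTS2}; see also \cite{Ka}]\label{GTS}
Suppose that a dissipative saddle orbit $O$ of $f\in\Diff^\infty(M)$ has a homoclinic tangency, and let $s\ge1$. Then $f$ is $C^s$-approximated by $C^\infty$ diffeomorphisms for which the continuation of $O$ has a homoclinic tangency of order at least $s$.
\end{Thm}

\begin{Lem}\label{band}
Let $1\le r\le\infty$, and suppose that a dissipative saddle orbit $O$ of $f\in\Diff^r(M)$ has a homoclinic tangency. Then $f$ is $C^r$-approximated by $C^\infty$ diffeomorphisms for which the continuation of $O$ has a homoclinic band and lies in an area-contracting horseshoe.
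\end{Lem}

\begin{proof}
Approximate $f$ by a $C^\infty$ map. Restore the tangency by an affine map close to the identity, cut off in a fixed small ball around the tangency point. By Theorem \ref{GTS} we may then assume that, in local coordinates $(t,\xi)$, the two manifolds are $\{\xi=0\}$ and $\{\xi=\zeta(t)\}$ with $\zeta(t)=O(t^{s+1})$. Here $s$ is as large as the given neighborhood requires.

Let $\chi$ be a bump function equal to $1$ near $0$. The map $(t,\xi)\mapsto(t,\xi-\chi(\xi)\chi(t/\delta)\zeta(t))$ is $O(\delta)$-close to the identity in $C^s$, and composing $f$ with it creates a band. A further small perturbation of the same form, supported over a part of the band, creates a transverse homoclinic point and keeps a smaller band. By the Birkhoff--Smale theorem, $O$ lies in a horseshoe whose orbits spend a proportion of time as close to $1$ as we wish near $O$. Such a horseshoe is area-contracting.
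\end{proof}

\subsection{Passages}
From now until the end of Section \ref{S3}, $f$ is $C^\infty$, $\Lambda$ is an area-contracting horseshoe, and $O\subset\Lambda$ has a homoclinic band in $W^s(p^+)\cap W^u(p^-)$. Fix an interior point $z$ of the band. Being a point of tangency, $z$ is not in $\Lambda$. We use an adapted metric, which does not affect any of our statements. So on $\Lambda$ we have
$$\lambda(y)=\|Df|E^s_y\|<1<\sigma(y)=\|Df|E^u_y\|.$$

A \emph{chain} of length $n$ is a sequence $\gamma=(y_0,\dots,y_n)$ in $\Lambda$ with $d(fy_j,y_{j+1})<\delta$, where $\delta$ is fixed in Lemma \ref{pass}. An index $j$ is a \emph{jump} if $fy_j\ne y_{j+1}$. An \emph{$m$-passage} is a chain of length $n\ge2m$ with at most four jumps, such that
$$y_j=f^jp^+\quad\text{and}\quad y_{n-j}=f^{-j}p^-\qquad(0\le j\le m).$$
Put $S(\gamma)=\sum_{j<n}\log\sigma(y_j)$ and $L(\gamma)=-\sum_{j<n}\log\lambda(y_j)$. By hyperbolicity and area contraction, there are $c_1,c_2,\kappa>0$ such that all passages satisfy
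\begin{equation}\label{SL}
c_1n\le S(\gamma),L(\gamma)\le c_2n,\qquad L(\gamma)\ge(1+2\kappa)S(\gamma)-C .
\end{equation}

The next lemma puts a passage in Shilnikov's cross form. Distortion bounds of this type appear in \cite{PY}. We give the proof because we need uniformity in all derivatives.

\begin{Lem}\label{pass}
There are $\delta>0$, $m_0\ge1$, $\theta\in(0,1)$ and coordinates $(t,\xi)\in(-2,2)^2$ on a neighborhood $V$ of $z=(0,0)$ with the following properties. The set $V$ is disjoint from a neighborhood of $\Lambda$, it meets the orbit of $z$ only at $z$, and $\{\xi=0\}$ lies in the band. For every $m$-passage $\gamma=(y_0,\dots,y_n)$ with $m\ge m_0$, there are smooth functions $A,B:[-1,1]^2\to[-\frac1{10},\frac1{10}]$ such that
$$f^n\big(t,B(t,t')\big)=\big(t',A(t,t')\big),$$
and:
\begin{description}
\item[(a)] $\|A\|_{C^s}+\|B\|_{C^s}\le C_s\theta^m$ for all $s\ge0$;
\item[(b)] $\partial_1A$ and $\partial_2B$ do not vanish, the functions $\log|\partial_1A|$ and $\log|\partial_2B|$ are $C$-Lipschitz, and they equal $-L(\gamma)+O(1)$ and $-S(\gamma)+O(1)$ respectively;
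\item[(c)] the points $z_j(t,t')=f^j(t,B(t,t'))$ are outside $V$ for $0<j<n$, and
$$\sum_{j=0}^nd(z_j(t,t'),y_j)\le C,\qquad \sum_{j=0}^nd\big(z_j(t,t'),z_j(\tilde t,\tilde t')\big)\le C\big(|t-\tilde t|+|t'-\tilde t'|\big).$$
\end{description}
\end{Lem}

\begin{proof}
\textbf{Step 1: a boundary value problem.} For $y\in\Lambda$, take a chart $\psi_y$ centered at $y$ whose derivative at $0$ sends the standard basis to unit vectors of $E^s_y$ and $E^u_y$. We take these charts uniformly bounded in every $C^s$. For $y\in O$ we require that the axes are the local invariant manifolds. Let $\Pi=[-\rho,\rho]^2$, with $\rho$ so small that $z$ is not in the closure of $\bigcup_y\psi_y(\Pi)$.

For a chain $(y_0,\dots,y_n)$ with at most four jumps, write
$$F_j=\psi_{y_{j+1}}^{-1}\circ f\circ\psi_{y_j}=\operatorname{diag}(\lambda_j,\sigma_j)+G_j,\qquad|\lambda_j|=\lambda(y_j),\quad|\sigma_j|=\sigma(y_j).$$
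If $\rho$ and then $\delta$ are small, $|G_j(0)|/\rho$ and $\sup_\Pi\|DG_j\|$ are as small as we wish. If $j$ is not a jump, then $G_j(0)=0$ and $DG_j(0)=0$.

Given $(X,Y)\in\Pi$, a sequence $w_j=(w_j^s,w_j^u)\in\Pi$ with $w_0^s=X$ and $w_n^u=Y$ satisfies $w_{j+1}=F_j(w_j)$ if and only if
$$w^s_{j+1}=\lambda_jw_j^s+G_j^s(w_j),\qquad w_j^u=\sigma_j^{-1}\big(w_{j+1}^u-G_j^u(w_j)\big).$$
The right sides define a contraction of $\Pi^{n+1}$ in the sup norm, uniformly in the chain. So there is a unique solution $w_j(X,Y)$. Differentiating the equations repeatedly gives $\|w_j\|_{C^s}\le C_s$.

Each equation involves only neighboring indices. Hence, for $\theta<1$ close to $1$, the system also contracts in every weighted sup norm whose consecutive weights have ratio in $[\theta,\theta^{-1}]$. Let $\mathcal J$ consist of $0$, $n$ and the jumps. We obtain
\begin{equation}\label{decay}
|w_j|\le C\theta^{\operatorname{dist}(j,\mathcal J)},\qquad\|Dw_j\|\le C(\theta^j+\theta^{n-j}).
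\end{equation}
Put $\mathsf A(X,Y)=w_n^s$ and $\mathsf B(X,Y)=w_0^u$.

\textbf{Step 2: distortion and smallness.} The vectors $\partial_Xw_j$ form an orbit of the derivative, and the last one is horizontal. By backward invariance of the stable cone, their slopes $\omega_j$ satisfy $|\omega_j|\le1$. They obey a recursion $\omega_n=0$, $\omega_j=\Phi_j(w_j,\omega_{j+1})$, where $\Phi_j$ is uniformly smooth and uniformly contracting in its second variable. With \eqref{decay}, this gives $\sum_j\|D\omega_j\|\le C$. Now
$$\partial_X\mathsf A=\prod_{j<n}\big(\partial_1F_j^s(w_j)+\omega_j\,\partial_2F_j^s(w_j)\big).$$
The factors are bounded away from $0$ and $\infty$, and they equal $\lambda_j+O(|w_j|)$ except at the jumps. So $\log|\partial_X\mathsf A|$ is $C$-Lipschitz and equals $\sum_j\log\lambda(y_j)+O(1)$. Symmetrically, $\log|\partial_Y\mathsf B|$ is $C$-Lipschitz and equals $-\sum_j\log\sigma(y_j)+O(1)$.

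Suppose that the chain runs along $O$ during its first and last $m$ steps. There the $F_j$ preserve both axes, so $|\mathsf A|+|\mathsf B|\le C\theta^m$. Use the interpolation inequality $\|u\|_{C^s}^2\le C_s\|u\|_{C^0}\|u\|_{C^{2s}}$ and rename $\theta$. This gives $\|\mathsf A\|_{C^s}+\|\mathsf B\|_{C^s}\le C_s\theta^m$.

\textbf{Step 3: joining the band.} Take a multiple $N$ of the period of $O$ such that $f^{\pm N}z$ lies on the local stable, respectively unstable, manifold of $p^\pm$, in the interior of $\psi_{p^\pm}(\Pi)$. Choose $V$ so small that it misses all the $\psi_y(\Pi)$ and all the $f^j(V)$ with $0<|j|\le N$, and that $f^{\pm N}(V)\subset\psi_{p^\pm}(\Pi)$. Take coordinates on $V$ that straighten the band, and write $\psi_{p^\pm}^{-1}f^{\pm N}=(X^\pm,Y^\pm)$. On $\{\xi=0\}$ we have $Y^+=X^-=0$, so the derivatives $\partial_tX^+$, $\partial_\xi Y^+$, $\partial_\xi X^-$, $\partial_tY^-$ do not vanish there.

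Apply Steps 1 and 2 to $(y_N,\dots,y_{n-N})$. We get $f^n(t,\xi)=(t',\xi')$ as soon as
$$Y^+(t,\xi)=\mathsf B\big(X^+(t,\xi),Y^-(t',\xi')\big),\qquad X^-(t',\xi')=\mathsf A\big(X^+(t,\xi),Y^-(t',\xi')\big).$$
For $m\ge m_0$, the implicit function theorem gives a solution $\xi=B(t,t')$, $\xi'=A(t,t')$ satisfying (a). Differentiating the second equation yields
$$\partial_1A=\partial_X\mathsf A\cdot\frac{\partial_tX^++\partial_\xi X^+\,\partial_1B}{\partial_\xi X^--\partial_Y\mathsf A\,\partial_\xi Y^-}.$$
The fraction is bounded away from $0$ and has bounded $C^1$ norm. This proves (b) for $A$, and the argument for $B$ is symmetric. Item (c) follows from \eqref{decay} and the choice of $V$.
\end{proof}

\section{An abstract framework for trees of passages}\label{S3}

Let $\cT$ be a rooted tree in which every vertex has finitely many children, and at least one. It is convenient to give the root $o$ a large depth $|o|=k_0$. Put $\eta_k=k^{-2}$. Suppose that we are given:
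\begin{itemize}
\item for each vertex $v$, an $m_v$-passage $\gamma_v$ of length $n_v$ with $m_v\ge m_0$, with functions $A_v,B_v,z_j^v$ from Lemma \ref{pass};
\item weights $q_u>0$, $u\neq o$, which add up to $1$ over the children of each vertex;
\item two numbers $r_o,R_o>0$.
\end{itemize}
The weights define a probability $\mathbf Q$ on the space $\partial\cT$ of infinite branches. Let $T_v$ be the sum of the lengths of the passages on the path from $o$ to $v$, both included. Put $a_v=|\partial_1A_v(0,0)|$ and $b_v=|\partial_2B_v(0,0)|$. For a vertex $u$ of depth $k$ with parent $v$, define
\begin{equation}\label{widths}
r_u=(1-\eta_k)q_uR_v,\qquad R_u=(1-\eta_k)\frac{a_v}{b_u}\,r_v,\qquad E_s(u)=\frac{\theta^{\min(m_u,m_v)}}{(\eta_kr_u)^s}.
\end{equation}
The numbers $r_u$ and $R_u$ will be the half-widths, along the band, of a piece when it starts and when it ends the passage $\gamma_u$. By Lemma \ref{pass}(b),
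\begin{equation}\label{logR}
\log R_u=\log r_v-L(\gamma_v)+S(\gamma_u)+O(1).
\end{equation}

We say that $x$ \emph{follows} the branch $(v_k)_{k\ge k_0}$ under $g$ if there are numbers $t_k=O(2^{-k})$ such that
$$g^{T_{v_k}-n_{v_k}+j}(x)=z_j^{v_k}(t_{k-1},t_k)\qquad(k\ge k_0,\ 1\le j\le n_{v_k}).$$

\begin{Thm}\label{tree}
Let $k_0$ be large enough, depending only on the constants of Lemma \ref{pass}. Assume:
\begin{description}
\item[(H1)] $r_o\le2^{-k_0-2}$, and $\sum_{|v|=k}R_v\le2^{-k-2}$ for all $k\ge k_0$;
\item[(H2)] $\max_{|u|=k}E_s(u)\to0$ as $k\to\infty$, for every $s\ge0$.
\end{description}
Then there is a $C^\infty$ diffeomorphism $\Theta$ supported in $V$, with $\|\Theta-\mathrm{id}\|_{C^s}\le C_s\sup_uE_s(u)$, a compact set $K$, and a continuous surjection $\pi:K\to\partial\cT$, such that for $g=f\circ\Theta$:
\begin{description}
\item[(a)] each $x\in K$ follows the branch $\pi(x)$ and is not uniformly hyperbolic;
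\item[(b)] $\Leb(K)>0$ and $\pi_*\Leb_K\ge(1-C/k_0)\mathbf Q$;
\item[(c)] if $q_u\le\frac12$ for all $u$, then $\pi$ is a homeomorphism.
\end{description}
\end{Thm}

\begin{proof}
\textbf{Step 1: the perturbation.} By (H1) we can choose pairwise disjoint intervals $J_v=[c_v-R_v,c_v+R_v]$ with $J_v\subset(2^{-k},2^{-k+1})$ for $|v|=k$. Divide $J_v$ into consecutive tiles of radii $q_uR_v$, one for each child $u$. Let $J'_u=[c'_u-r_u,c'_u+r_u]$ be concentric with the tile of $u$. Its distance to the ends of the tile is at least $\eta_{|u|}r_u$. Let $J'_o$ have center $c'_o=-2^{-k_0}$ and radius $r_o$.

Take $0\le\chi_u\le1$, equal to $1$ on $J_u'$ and supported in the interior of the tile, with $\|\chi_u\|_{C^s}\le C_s(\eta_{|u|}r_u)^{-s}$. Writing $v$ for the parent of $u$, define
$$\zeta(t)=\sum_{u\ne o}\chi_u(t)\big[B_u(t,c_u)-A_v(c'_v,t)\big].$$
The terms have disjoint supports. By Lemma \ref{pass}(a), their $C^s$ norms are at most $C_sE_s(u)$. So by (H2), $\zeta$ is $C^\infty$ and $\|\zeta\|_{C^s}\le C_s\sup_uE_s(u)$. Moreover $|\zeta|\le\frac15$, and $\zeta(t)=0$ for $t\le0$.

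Let $\chi$ equal $1$ on $[-\frac12,\frac12]$, be supported in $(-1,1)$ and satisfy $|\chi'|\le3$. Then $\Theta(t,\xi)=(t,\xi+\chi(\xi)\zeta(t))$, extended by the identity, is a diffeomorphism with the stated bound.

\textbf{Step 2: inverse branches.} Put $Q_v=J'_v\times J_v$. Let $u$ be a child of $v$, of depth $k$. For $(t',t'')\in Q_u$, consider the equation in $t\in J'_v$
\begin{equation}\label{key}
A_v(t,t')-A_v(c'_v,t')=B_u(t',t'')-B_u(t',c_u).
\end{equation}
All arguments are $O(2^{-k})$. By Lemma \ref{pass}(b), $|\partial_1A_v|=a_ve^{O(2^{-k})}$ and $|\partial_2B_u|=b_ue^{O(2^{-k})}$ there. So the right side has modulus at most $(1-\eta_k)a_vr_ve^{O(2^{-k})}$. The left side is monotone in $t$ and takes all values of modulus up to $a_vr_ve^{-O(2^{-k})}$. Since $\eta_k$ is much larger than $2^{-k}$, there is a unique solution $t=t(t',t'')$.

The map $H_u(t',t'')=(t,t')$ is a smooth embedding of $Q_u$ into $Q_v$. Different children of $v$ give disjoint images, because the $J_u'$ are disjoint. Lemma \ref{pass}(b) also gives $|\partial_1\partial_2A_v|\le Ca_v$ and $|\partial_1\partial_2B_u|\le Cb_u$. Differentiating \eqref{key}, we find
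\begin{equation}\label{der}
|\det DH_u|=\Big|\frac{\partial t}{\partial t''}\Big|=\frac{b_u}{a_v}e^{O(2^{-k})}\le\frac{r_v}{R_u},\qquad\Big|\frac{\partial t}{\partial t'}\Big|\le Cr_v.
\end{equation}
As $t'\in J'_u$, equation \eqref{key} says exactly that
\begin{equation}\label{link}
\Theta\big(t',A_v(t,t')\big)=\big(t',B_u(t',t'')\big).
\end{equation}
In words, $\Theta$ sends the end of the passage $\gamma_v$ with parameters $H_u(t',t'')$ to the start of the passage $\gamma_u$ with parameters $(t',t'')$.

\textbf{Step 3: the set $K$.} Define an embedding $H_o:Q_o\to V$ by $H_o(t,t')=(t,B_o(t,t'))$. If $o,u_1,\dots,u_i=u$ is the path to $u$, put
$$K_u=H_o\circ H_{u_1}\circ\dots\circ H_{u_i}(Q_u),\qquad K=\bigcap_k\bigcup_{|u|=k}K_u .$$
The sets $K_u$ are non-empty, compact, nested along branches and disjoint at each depth. This defines the continuous surjection $\pi$.

The map $\Theta$ fixes the points of $K_o$, and a passage does not meet $V$ between its ends. So by \eqref{link}, each $x\in K$ follows $\pi(x)=(v_k)$, with $(t_{k-1},t_k)\in Q_{v_k}$.

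By (H2) with $s=0$, we have $m_{v_k}\to\infty$, and hence $g^{T_{v_k}}x\to z$. Since $\zeta(0)=\zeta'(0)=0$, the maps $f$ and $g$ agree to first order along the orbit of $z$. So the tangent vector to the band at $z$ tends to zero under both forward and backward iteration of $Dg$. No hyperbolic set of $g$ contains $z$, and (a) follows.

\textbf{Step 4: area.} By \eqref{widths} and \eqref{der}, at every point of $Q_u$,
$$|\det DH_u|\cdot4r_uR_u=q_u\cdot4r_vR_v\,e^{O(\eta_k)}.$$
The Jacobian of $H_o$, taken with respect to $\Leb$, is constant on $Q_o$ up to a factor $e^{O(2^{-k_0})}$. Since $\sum_{k\ge k_0}\eta_k=O(1/k_0)$, we get
$$\Leb(K_u)=\Leb(K_o)\,\mathbf Q[u]\,e^{O(1/k_0)},$$
where $[u]$ is the set of branches through $u$. Sum over the descendants of $u$ of a given depth and let the depth tend to infinity. The same estimate then holds for $\Leb(K\cap K_u)$, which proves (b).

\textbf{Step 5: injectivity.} Suppose that $q_u\le\frac12$ for all $u$, so that $r_u\le R_v/2$. Take two points over the same branch $(v_k)$, with parameters $t_k$ and $\tilde t_k$. Put $\Delta_k=|t_{k-1}-\tilde t_{k-1}|/r_{v_k}\le2$. Then $|t_k-\tilde t_k|\le\frac12R_{v_k}\Delta_{k+1}$. Applying \eqref{der} on the rectangle $Q_{v_k}$ gives, for $k>k_0$,
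$$\Delta_{k-1}\le\tfrac12\Delta_{k+1}+Cr_{v_k}\Delta_k\le\tfrac34\sup_i\Delta_i .$$
So all $\Delta_k$ vanish and the two points coincide. As $K$ is compact, (c) follows.
\end{proof}

\section{Scrambled sets of positive area: proof of Theorem \ref{A}}\label{S4}

By Lemma \ref{band}, we may assume that $f$ is as in Section \ref{S3}.

\subsection{Three kinds of passages}
The horseshoe is a cyclic union of pieces on which the return map is mixing. Choose a periodic orbit $O'\ne O$ that has two distinct points $y^0,y^1$ in the piece containing $p^+$. Let $3t_0$ be the least distance between distinct points of $O'$. Let $\tau$ be a common period of $O$ and $O'$, and choose $n'\ge0$ with $f^{n'}p^+=p^-$. By mixing, there is a multiple $n_*$ of $\tau$ with the following property. For $e=0,1$ there are chains of length $n_*$, with at most two jumps, from $p^+$ to $y^e$ and from $y^e$ to $p^+$. We call them bridges.

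At depth $k$ we put $m_k=\tau k^3$ and allow the lengths $n\in2m_k+2n_*+n'+\tau\mathbb N$. For each such length we use three $m_k$-passages.
\begin{itemize}
\item The passage $\gamma^*$ runs along $O$ from $p^+$ to $p^-$.
\item For $e=0,1$, the passage $\gamma^e$ runs along $O$ for $m_k$ steps and crosses the bridge to $y^e$. It then runs along $O'$ for $n-2m_k-2n_*-n'$ steps, crosses the bridge to $p^+$, and runs along $O$ to $p^-$.
\end{itemize}
The values of $S$ and $L$ on $\gamma^0$ and $\gamma^1$ differ by $O(1)$. At all but $O(k^3)$ times, these two chains are at distance at least $3t_0$.

\subsection{The tree}
Let $\cT$ be the binary tree with $q_u=\frac12$. A vertex of depth $k$ is a word $e_1\dots e_{k-k_0}$. All vertices of depth $k$ will carry passages of the same length $n_k$. The root carries $\gamma^*$, and $r_o=R_o=e^{-k_0^2}$.

We will choose $k_0<k_1<k_2<\cdots$ and call the depths in $(k_{i-1},k_i]$ the $i$-th \emph{era}. Fix a sequence $\beta(i)\le i$ that takes every positive integer value infinitely often. In an odd era every vertex carries $\gamma^*$. In the era $2i$, the vertex $e_1e_2\dots$ carries $\gamma^e$ with $e=e_{\beta(i)}$.

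Let $S_k$ and $L_k$ be the values of $S$ and $L$ on the passage $\gamma^*$ or $\gamma^0$ used at depth $k$. Take $n_{k_0}$ so large that $(1+\kappa)^{k-1-k_0}S_{k_0}\ge k^4$ for all $k>k_0$. For $k>k_0$, let $n_k$ be the least allowed length for which $S_k\ge L_{k-1}-4k$. We claim that
\begin{equation}\label{Sk}
S_k=L_{k-1}-4k+O(1),\qquad S_k\ge(1+\kappa)S_{k-1}.
\end{equation}
Indeed, by induction $S_{k-1}\ge k^4$. So by \eqref{SL}, $L_{k-1}-4k\ge(1+\kappa)S_{k-1}$ when $k_0$ is large. This exceeds the value $O(k^3)$ of $S$ at the shortest allowed length. Adding $\tau$ to the length changes $S$ by $O(1)$, and the claim follows.

Put $T(i)=n_{k_0}+\dots+n_{k_i}$. Once $k_{i-1}$ is chosen, take $k_i$ so large that
\begin{equation}\label{eras}
T(i)\ge i\,T(i-1),\qquad\alpha\big(\lfloor T(i)/i\rfloor\big)\ge i\,T(i-1).
\end{equation}

By \eqref{logR} and \eqref{Sk}, $\log R_u=\log r_v-4k+O(1)$ for a vertex $u$ of depth $k$ with parent $v$. Also $\log r_u=\log R_v+O(1)$. Since $k^2-(k-2)^2=4k-4$, induction gives
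$$\log R_u=-k^2+O(k),\qquad\log r_u=-k^2+O(k),$$
with constants independent of $k_0$. For large $k_0$ this gives (H1), and
$$E_s(u)\le\theta^{(k-1)^3}e^{2sk^2}.$$
So (H2) holds, and $\sup_uE_s(u)\to0$ as $k_0\to\infty$ for each $s$. Theorem \ref{tree} provides $g$, as $C^\infty$-close to $f$ as we wish, and a Cantor set $K$ of positive area. The points of $K$ are not uniformly hyperbolic. This proves (a).

\subsection{Distributional chaos and irregularity}
Let $x\ne x'$ be points of $K$.

During an odd era $i$, the two orbits follow the same passages at the same times. By Lemma \ref{pass}(c), the passage of depth $k$ adds only $O(2^{-k})$ to the sum of their distances. So for $T(i)/i\le n\le T(i)$, by \eqref{eras},
$$\sum_{j<n}d(g^jx,g^jx')\le C\,T(i-1)\le\frac Ci\,\alpha(n).$$
This proves \eqref{prox}.

Since $\pi$ is injective, $\pi(x)$ and $\pi(x')$ differ in some letter, say the $l$-th. In an era $2i$ with $\beta(i)=l$, one orbit follows $\gamma^0$ and the other follows $\gamma^1$. By Lemma \ref{pass}(c), an orbit is within $t_0$ of its chain at all but $O(1)$ times of each passage. So the two orbits are at distance at least $t_0$ at all but $O(k^3)$ times of the passage of depth $k$. The lengths $n_k$ grow exponentially by \eqref{Sk}, so these exceptional times have density zero. By \eqref{eras}, the proportion of times $j<T(2i)$ with $d(g^jx,g^jx')<t_0$ tends to $0$ along these $i$. This proves \eqref{sep}, and hence (b).

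Let $\mu$ and $\mu'$ be the invariant probabilities on $O$ and $O'$, which are saddle orbits of $g$ too. Outside a set of times of density zero, the chains consist of longer and longer runs along $O$ or $O'$. By Lemma \ref{pass}(c), $V_g(x)$ therefore lies in the segment $[\mu,\mu']$. By \eqref{eras}, the empirical measures at time $T(i)$ tend to $\mu$ for odd $i$ and to $\mu'$ for even $i$. Since $V_g(x)$ is connected, it is the whole segment. This proves (c). \qed

\section{Observable measures: proofs of Theorems \ref{B} and \ref{C}}\label{S5}

\subsection{Measures of zero entropy are observable}
By Lemma \ref{band}, a small perturbation gives the periodic orbit of the statement a homoclinic band. The continuation of $\Lambda$ is still mixing and area-contracting, and zero entropy is preserved by conjugacy. So we may assume that $f$ is as in Section \ref{S3}. The map $g$ will agree with $f$ near $\Lambda$, so $h_g$ will be the identity. After a small change in total variation, we may assume that $Z=\operatorname{supp}\nu$ has zero entropy.

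By mixing, there is $n_*$ such that any two points of $\Lambda$ are joined by a chain of length $n_*$ with at most two jumps. We again call such a chain a bridge.

Take a partition $\mathcal P$ of $\Lambda$ into small clopen sets. It generates, and two points with the same itinerary at the times $0,\dots,n-1$ satisfy $\sum_{j<n}d(f^jy,f^jy')\le C$. An \emph{$n$-cylinder} is a non-empty intersection of $Z$ with an atom of $\bigvee_{-\sqrt n\le j<n}f^{-j}\mathcal P$. Their number $\cN(n)$ is nondecreasing and equals $e^{o(n)}$. Put
$$D=\Big\lceil1+\frac{2c_2}{c_1}\Big\rceil,\qquad\ell(T)=\log\cN(DT)+\sqrt T,\qquad m(T)=\Big\lceil\sqrt{T\,\ell(DT)}\,\Big\rceil .$$
Both $\ell(T)$ and $m(T)$ are nondecreasing and $o(T)$.

\textbf{Step 1: the tree.} Each vertex $v$ will carry a non-empty clopen subset $Z_v$ of $Z$. Fix a large $k_0$, and then a much larger $n_o$ with $f^{n_o}p^+=p^-$. Let $\gamma_o$ run along $O$ for $n_o$ steps. Put $m_o=\lfloor n_o/2\rfloor$, $Z_o=Z$ and $r_o=R_o=e^{-2\ell(n_o)}$.

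Suppose that a vertex $v$ of depth $k-1$ has been constructed, and put $T=T_v$. Partition $Z_v$ by the $DT$-cylinders. If $\nu$ has no atoms, cut each part further into three clopen sets, each with at most $\frac25$ of the mass of the part. The resulting sets are the $Z_u$, for the children $u$ of $v$. Let $N_v\le3\cN(DT)$ be their number, and put
$$q_u=(1-\eta_k)\frac{\nu(Z_u)}{\nu(Z_v)}+\frac{\eta_k}{N_v}.$$
If $\nu$ has no atoms, then $q_u\le\frac12$.

Choose $y_u\in Z_u$ and put $m_u=m(T)$. For $n\ge2m_u+2n_*$, consider the $m_u$-passage of length $n$ whose $j$-th point is $f^{T+j}y_u$ for $m_u+n_*\le j\le n-m_u-n_*$, completed by two bridges. Adding $1$ to $n$ changes $S$ by $O(1)$. By \eqref{logR}, it thus multiplies the resulting $R_u$ by at most $1/c$, for a constant $c\in(0,1)$. Also $R_u\to\infty$ as $n\to\infty$. Let $\gamma_u$ be the shortest of these passages for which $R_u\ge ce^{-2\ell(T)}$.

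\textbf{Step 2: estimates.} We show by induction that
\begin{equation}\label{ind}
\begin{gathered}
S(\gamma_u)\ge(1+\kappa)S(\gamma_v),\qquad T_u\le DT,\\
ce^{-2\ell(T)}\le R_u\le e^{-2\ell(T)},\qquad\eta_kr_u\ge e^{-3\ell(T)}.
\end{gathered}
\end{equation}
The first inequality for the earlier vertices, with \eqref{SL}, gives
\begin{equation}\label{Tk}
T\le C\,S(\gamma_v),\qquad T\ge\frac{c_1}{c_2}(1+\kappa)^{k-1-k_0}n_o\ge k^4,
\end{equation}
if $n_o$ is large. The induction hypothesis, or the definition of the root, also gives $e^{-3\ell(T)}\le r_v\le1$ and $R_v\ge ce^{-2\ell(T)}$.

At the length $2m_u+2n_*$, formula \eqref{logR} gives $\log R_u\le-T/C+O(m(T))$. This is less than $\log c-2\ell(T)$, since $T\ge n_o$ is large. So $\gamma_u$ is longer than that, and its minimality gives the bounds on $R_u$. By \eqref{logR} again,
$$L(\gamma_v)-2\ell(T)-C\le S(\gamma_u)\le L(\gamma_v)+3\ell(T)+C.$$
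The left side is at least $(1+\kappa)S(\gamma_v)$, by \eqref{SL} and \eqref{Tk}. The right side is at most $2c_2T$, so $n_u\le2c_2T/c_1$ and $T_u\le DT$. Finally,
$$\eta_kr_u\ge\frac{\eta_k^2}{6\cN(DT)}\,ce^{-2\ell(T)}=\frac{c\,\eta_k^2e^{\sqrt T}}6\,e^{-3\ell(T)}\ge e^{-3\ell(T)}.$$
This proves \eqref{ind}.

Consider the vertices of depth $k$ whose parents have a given value $T_v=T$. Such a vertex is determined by the $DT$-cylinder containing it and by its sequence of three-way choices. So there are at most $3^k\cN(DT)$ of them, and for $k>k_0$,
$$\sum_{|u|=k}R_u\le3^k\sum_{T\ge k^4}e^{-2\sqrt T}\le2^{-k-2}.$$
Thus (H1) holds. By the bound on $T_u$ in \eqref{ind}, applied to $v$, we have $\min(m_u,m_v)\ge\sqrt{T\ell(T)/D}$. This also holds when $v=o$. Therefore
$$E_s(u)\le\theta^{\sqrt{T\ell(T)/D}}\,e^{3s\ell(T)},$$
which tends to $0$ as $T\to\infty$. Since $T\ge\max(n_o,k^4)$, (H2) holds, and $\sup_uE_s(u)\to0$ as $n_o\to\infty$.

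\textbf{Step 3: conclusion.} Apply Theorem \ref{tree}. The sets $Z_u$ along a branch shrink to a point, so $\partial\cT$ is identified homeomorphically with $Z$. We regard $\pi$ as a map onto $Z$. We have $\mathbf Q\ge\prod_{k>k_0}(1-\eta_k)\,\nu$. So $\pi_*\Leb_K$ is within $O(1/k_0)$ of $\nu$ in total variation. If $\nu$ has no atoms, then $\pi$ is a homeomorphism onto the Cantor set $Z$.

Let $x\in K$, and let $u$ be a vertex on its branch, with parent $v$ and $T=T_v$. The points $\pi(x)$ and $y_u$ lie in the same $DT$-cylinder, and $T_u\le DT$. By Lemma \ref{pass}(c),
$$\sum_{T\le j<T_u}d\big(g^jx,f^j\pi(x)\big)\le C\,m(T).$$
By \eqref{Tk} and \eqref{SL}, the times $T_v\le n$ along the branch add up to $O(n)$. As $m(T)=o(T)$, \eqref{trace} follows.

\subsection{Observable measures have zero entropy}
We use two known results.

\begin{Thm}[Burguet \cite{Bu}]\label{Burguet}
Let $g$ be a $C^\infty$ diffeomorphism of a closed surface. Lebesgue almost every point $x$ with $\limsup_n\frac1n\log\|Dg^n(x)\|>0$ lies in the basin of an ergodic SRB measure, that is, a measure with a positive exponent and absolutely continuous conditional measures on unstable manifolds.
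\end{Thm}

\begin{Lem}[Yomdin, Gromov \cite{Yo,Gr}]\label{YG}
For all $s,p\ge1$ there is a constant $\Gamma$ with the following property. For every $C^s$ map $P:[0,1]^2\to\mathbb R^p$, the set $\{|P|\le1\}$ is covered by the images of at most $\Gamma\max(1,\|D^sP\|)^{2/s}$ maps $\vartheta:[0,1]^2\to[0,1]^2$, such that all derivatives of $\vartheta$ and of $P\circ\vartheta$ of orders $1,\dots,s$ are bounded by $1$.
\end{Lem}

The next lemma applies Yomdin's induction to the derivative of the map. Related arguments along curves appear in \cite{Bu,BCS}.

\begin{Lem}\label{zero}
Let $g\in\Diff^\infty(M)$ and $E\subset M$. If $\sup_E\|Dg^n\|\le e^{o(n)}$, then $E$ has zero entropy for $g$.
\end{Lem}

\begin{proof}
Embed $M$ in a Euclidean space, and extend $g$ to a smooth self-map of that space with bounded derivatives. Let $b\ge2$ bound $\|Dg\|$. We may assume that $E\subset\psi([0,1]^2)$ for a smooth parametrization $\psi$. Fix $s$ and $N$, put $G=g^N$, and take $\delta>0$ small in terms of $s$ and $N$. In this proof $\Gamma$ denotes constants independent of $N$, $\delta$ and $n$.

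Given $n$, cut $[0,1]^2$ into $O(e^{2n})$ squares whose side is a small multiple of $\delta e^{-n}$. The implied constant may depend on $s,N,\delta,E$. Let $\psi_0$ be the restriction of $\psi$ to one of the squares, reparametrized affinely by $[0,1]^2$. Put $P_j=\delta^{-1}D(G^j\circ\psi_0)$. Since $\sup_E\|DG^j\|=O(e^j)$, we can arrange that $|P_j|\le1$ on $\psi_0^{-1}E$ for all $j\le n$. We can also arrange that the derivatives of $P_0$ of orders $0,\dots,s$ are bounded by $1$.

Call $\vartheta:[0,1]^2\to[0,1]^2$ \emph{$j$-good} if its derivatives of orders $1,\dots,s$ are bounded by $1$, and those of $P_j\circ\vartheta$ of orders $0,\dots,s$ are bounded by $3$. The identity is $0$-good.

Let $\vartheta$ be $j$-good, and put $x_j=G^j\circ\psi_0\circ\vartheta$. Then $Dx_j=\delta\,(P_j\circ\vartheta)D\vartheta$, so the derivatives of $x_j$ of orders $1,\dots,s$ are at most $\Gamma\delta$. Hence $DG\circ x_j$ is bounded by $b^N$, and its derivatives of orders $1,\dots,s$ are at most $1$. It follows that
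$$P_{j+1}\circ\vartheta=(DG\circ x_j)\,(P_j\circ\vartheta)$$
has $C^s$ norm at most $\Gamma b^N$. Apply Lemma \ref{YG} to this map, and compose $\vartheta$ with the resulting reparametrizations. Subdivide their domains into $\Gamma$ squares to restore the bound $1$, and discard those that miss $\{|P_{j+1}|\le1\}$. We get at most $\Gamma b^{2N/s}$ maps that are $(j+1)$-good. Their images lie in the image of $\vartheta$ and, if $j<n$, cover its intersection with $\psi_0^{-1}E$.

After $n$ steps, $E$ is covered by $O(e^{2n})(\Gamma b^{2N/s})^n$ sets whose images under $G^j$ have diameter at most $\Gamma\delta$ for all $j\le n$. As $\delta$ is arbitrarily small, the exponential growth rate of the covering numbers of $E$ for $g$ is, at every scale, at most
$$\frac{2+\log\Gamma}N+\frac{2\log b}s .$$
Let $N\to\infty$, and then $s\to\infty$.
\end{proof}

Now let $\nu$ be observable, and take $g,K,\pi$ for a given $\varepsilon$. By \eqref{trace}, all measures in $V_g(x)$, $x\in K$, are carried by $\Lambda_g$. A $C^2$ basic set that carries an SRB measure is an attractor \cite{BR}, and so contains unstable curves. This is impossible for a horseshoe. By Theorem \ref{Burguet}, $\limsup_n\frac1n\log\|Dg^n(x)\|\le0$ for almost every $x\in K$.

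By Egorov's theorem there is $E\subset K$ with $\Leb_K(E)>1-\varepsilon$ on which this bound and \eqref{trace} hold uniformly. By Lemma \ref{zero}, $E$ has zero entropy for $g$.

Fix $\delta>0$. Uniformly for $x\in E$, there are only $o(n)$ times $j<n$ with $d(g^jx,g^jh_g\pi x)>\delta$. Classify the points $x\in E$ by three data:
\begin{itemize}
\item an element containing $x$ of a cover of $E$ by $e^{o(n)}$ sets of $d_n$-diameter at most $\delta$;
\item the set of exceptional times;
\item for each exceptional time $j$, an element containing $g^jh_g\pi x$ of a fixed finite cover of $M$ by sets of diameter at most $\delta$.
\end{itemize}
There are $e^{o(n)}$ classes, and the image of each under $h_g\pi$ has $d_n$-diameter at most $3\delta$. So the closure of $\pi(E)$ has zero entropy for $f$. Its $\nu$-measure is at least $1-2\varepsilon$. This completes the proof of Theorem \ref{B}. \qed

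\subsection{Proof of Theorem \ref{C}}
Let $\mu_1,\mu_2,\dots$ be periodic measures that are dense among the invariant measures on $\Lambda$ \cite{Si}. Choose times $0=s_0<s_1<\cdots$ with $s_1>n_*$ and $s_k/s_{k-1}\to\infty$. We also require that $s_{k-1}$ exceeds $k^2$ times the periods of $\mu_1,\dots,\mu_k$, for $k\ge2$.

For $\iota\in\prod_{k\ge1}\{1,\dots,k\}$, form a bi-infinite chain with a fixed past. During $[s_{k-1},s_k)$ it crosses a bridge and then runs along the orbit carrying $\mu_{\iota_k}$. Let $y(\iota)\in\Lambda$ be the point that shadows this chain. The map $y$ is continuous, so its image $Z$ is compact. Points with the same $\iota_1,\dots,\iota_{k+1}$ are at $d_{s_k}$-distance $o(1)$, and $\log(k+1)!=o(s_{k-1})$. So $Z$ has zero entropy.

For $s_{k-1}\le n\le s_k$, the $n$-th empirical measure of $y(\iota)$ is $o(1)$-close to the segment $[\mu_{\iota_{k-1}},\mu_{\iota_k}]$. For $n=s_k$ it is $o(1)$-close to $\mu_{\iota_k}$. Every non-empty compact connected set of invariant measures is the accumulation set of a sequence $\mu_{\iota_k}$ whose consecutive distances tend to $0$. By repeating terms we can ensure that $\iota_k\le k$. So the Borel map $y\mapsto V_f(y)$ sends $Z$ onto the space of all such sets.

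By the measurable selection theorem, $\mathbf P$ is the image of a Borel probability $\nu$ on $Z$. Apply Theorem \ref{B} to $\nu$. By \eqref{trace}, $V_g(x)=(h_g)_*V_f(\pi x)$ for $x\in K$, and the result follows. \qed

\section{Comments and questions}\label{S6}

\subsection{The rate must be chosen first}
In \cite{HT}, one map has uncountable $\alpha$-DC1-scrambled sets for all $\alpha\in\mathcal A$. This is impossible for sets of positive area, so the order of the quantifiers in Theorem \ref{A} cannot be improved.

\begin{Prop}\label{rate}
For every continuous $g:M\to M$ there is $\alpha\in\mathcal A$ such that every measurable $\alpha$-DC1-scrambled set has zero area.
\end{Prop}

\begin{proof}
Put $\Sigma_n(x,x')=\sum_{j<n}d(g^jx,g^jx')$, and let $W$ be the set of pairs with $\Sigma_n\to\infty$. Pairs outside $W$ violate \eqref{sep}. Choose increasing integers $n_i\ge i^2$ such that $W\cap\{\Sigma_{n_i}<i\}$ has product measure at most $2^{-i}$. Let $\alpha=i$ on $[n_i,n_{i+1})$, and $\alpha=0$ before $n_1$. Then $\alpha\in\mathcal A$. By the Borel--Cantelli lemma, almost every pair in $W$ has $\Sigma_n\ge\alpha(n)$ for all large $n$, and so violates \eqref{prox} with $t=1$.
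\end{proof}

\subsection{Regular points}
In Section \ref{S4}, use $\gamma^0$ instead of $\gamma^*$ in the odd eras. The same proof gives an $\alpha$-DC1-scrambled Cantor set of positive area whose points are not uniformly hyperbolic and satisfy $V_g(x)=\{\mu'\}$. So the basin of a physical measure carried by one saddle orbit can contain a scrambled set of positive area.

\subsection{Questions}
Our perturbations are flat at $z$ and use infinitely many independent parameters.

\begin{Ques}
Does Theorem \ref{A} hold for real-analytic diffeomorphisms? Is there a polynomial automorphism of the plane with a scrambled set of positive area?
\end{Ques}

By Step 4 in the proof of Theorem \ref{tree}, the set $K$ fills a proportion $1-O(1/k_0)$ of the disc $K_o$. The gaps are essential to the method.

\begin{Ques}
Is there a dense subset of the dissipative Newhouse domain whose elements have a Li--Yorke scrambled set with non-empty interior?
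\end{Ques}

\end{document}
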